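\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ML}{\mathcal{M}_{\mathcal{L}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\spe}{\operatorname{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title[The relative Mumford--Newstead theorem]{A Short Proof of the Relative Mumford--Newstead Theorem}
\author{Claude}
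\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Basu's relative Mumford--Newstead theorem, in which smooth curves acquire a separating node. The Mumford--Newstead map can be defined on the singular fibre itself, and we show directly that it is an isomorphism of integral Hodge structures there. The components of the nodal curve may have any positive genus, and the total space of the family need not be smooth.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth complex projective curve $X$ of genus $g\geq 2$, and the moduli space $M_X$ of stable rank $2$ bundles on $X$ with a fixed determinant of odd degree. For a projective variety $Y$, with Hodge filtration $F^\bullet$ on its cohomology, put
\[
J^2(Y):=\frac{H^3(Y,\C)}{F^2H^3(Y,\C)+H^3(Y,\Z)}.
\]
The intermediate Jacobian $J^2(M_X)$ has a principal polarisation $\theta'$ proportional to the form $\int_{M_X}\omega^{3g-6}\wedge\alpha\wedge\beta$, where $\omega$ is the ample generator of $H^2(M_X,\Z)$. Mumford and Newstead \cite{MN} used the second Chern class of a universal bundle to identify $(J^2(M_X),\theta')$ with the canonically polarised Jacobian $(J^0(X),\theta)$.

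Now let $X_0$ be obtained by joining two smooth projective curves $X_1$, $X_2$, of genera $g_1,g_2\geq 1$, at a node $p$, and put $g=g_1+g_2$. Choose an odd integer $\chi$ and positive rational numbers $a_1,a_2$ with $a_1+a_2=1$ and $a_1\chi\notin\Z$. Nagaraj and Seshadri \cite{NS} constructed the projective moduli space of $(a_1,a_2)$-stable torsion free sheaves $E$ on $X_0$ of rank $2$ and Euler characteristic $\chi$. Given a line bundle $\xi$ on $X_0$ of Euler characteristic $\chi-(1-g)$, the fixed determinant moduli space $M_{0,\xi}$ is the locus where $\wedge^2E$ and $\xi$ are isomorphic over $X_0\setminus\{p\}$.

Suppose that $X_0$ is the fibre over $0$ of a proper flat family of curves $\pi:\cX\to C$, where $C$ is a smooth curve and the other fibres $X_t$ are smooth. Let $\cL$ be a line bundle on $\cX$ extending $\xi$. There is then a proper flat family $\pi':\ML\to C$ whose fibre $M_t$ is the moduli space of stable rank $2$ bundles on $X_t$ with determinant $\cL_t$ if $t\neq0$, and whose fibre $M_0$ is $M_{0,\xi}$ (see \cite{NS,Basu}; we construct it in the Appendix). Let $\Delta\subset C$ be a disc centred at $0$, and let $\pi_1:J^0(\cX)\to\Delta$ be the family of Jacobians $(J^0(X_t),\theta_t)$. Its central fibre is $J^0(X_1)\times J^0(X_2)$ with the product polarisation.

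The following theorem is due to Basu \cite[Theorem 1.1]{Basu}, whose proof assumes that $g_1,g_2>3$ and that $\cX$ is smooth. We need neither assumption.

\begin{theorem}\label{main}{\ }
\begin{enumerate}
\item The intermediate Jacobians $J^2(M_t)$, $t\in\Delta$, including $J^2(M_{0,\xi})$, are compact complex tori and are the fibres of a proper, surjective, holomorphic submersion
\[
\pi_2:J^2(\ML)\longrightarrow\Delta .
\]
This family carries a relatively ample class $\Theta'$ which restricts to the principal polarisation $\theta'_t$ of $J^2(M_t)$ for every $t\neq0$.
\item There is an isomorphism of families of complex tori
\[
\xymatrix{
J^0(\cX)\ar[rr]^{\Phi}_{\sim}\ar[rd]_{\pi_1}&&J^2(\ML)\ar[ld]^{\pi_2}\\
&\Delta}
\]
for which $\Phi^*\Theta'$ restricts to $\theta_t$ on $J^0(X_t)$ for every $t\in\Delta$.
\end{enumerate}
\end{theorem}

On the central fibre this gives:

\begin{corollary}\label{cor}
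For every $X_0$ and $\xi$ as above, $J^2(M_{0,\xi})$ is an abelian variety isomorphic to $J^0(X_0)$.
\end{corollary}

The difficulty in the theorem is to determine $H^3(M_{0,\xi},\Z)$. In \cite{Basu} its rank is found by a Mayer--Vietoris computation. This requires describing open parts of the two components of $M_{0,\xi}$ as $\mathbb{P}^3$-bundles, estimating the codimension of their complements, and knowing the cohomology of even degree and parabolic moduli spaces on $X_1$ and $X_2$. The group is then compared with the limit Hodge structure through the local invariant cycle theorem. Basu, Dan and Kaur \cite{BDK} later treated irreducible nodal curves, also by means of limit mixed Hodge structures.

Our proof uses none of these tools. It rests on two observations about the specialisation map $\spe:H^3(M_0,\Z)\to H^3(M_t,\Z)$.
\begin{itemize}
\item The group $H_1(X_0,\Z)$ is generated by loops which avoid the node, and the universal sheaf is a vector bundle along such loops. So the Mumford--Newstead map is defined for $t=0$ too, and the classical map factors through $\spe$. Hence $\spe$ is surjective.
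\item The kernel of $\spe$ is a quotient of $H^1$ of the singular locus of $M_0$, and this locus is unirational. Hence $\spe$ is injective.
\end{itemize}
The Mumford--Newstead map of the singular fibre is therefore bijective over $\Z$. It respects Hodge structures because it is given by a Chern class.

The idea behind the second observation appears in \cite[\S2]{BDK} and \cite[Corollary 2.4]{DK}, where the kernel of specialisation is described, with rational coefficients, by Steenbrink's spectral sequence. The slant product in the first observation is the construction of \cite{MN}, written in the manner of Donaldson's $\mu$-map \cite[\S5.1]{DoK}. What we add is its use on the singular fibre, which replaces both the Betti number computations and the theory of limit Hodge structures. The Torelli theorem of \cite{Basu} is an independent result and is not considered here.

\section{Preliminaries}

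We collect here the known results that will be used. None of them is taken from \cite{Basu}.

\subsection{Notation}
\begin{itemize}
\item The ground field is $\C$, and varieties may be reducible. Homology and cohomology have integer coefficients unless others are shown.
\item $U_t$ is the smooth locus of $X_t$. Thus $U_0=X_0\setminus\{p\}$, and $U_t=X_t$ for $t\neq 0$.
\item We also write $t$ for a coordinate on $\Delta$. Near $p$ the surface $\cX$ has an analytic equation $xy=t^n$ with $n\geq1$.
\item $\fm$ is the maximal ideal of $\cO_p:=\cO_{X_0,p}$. As a module, $\fm\simeq\cO_{X_1,p}\oplus\cO_{X_2,p}$.
\item The slant product of $c\in H^4(A\times B)$ with $\gamma\in H_1(A)$ is written $c/\gamma\in H^3(B)$.
\end{itemize}

\subsection{Hodge structures and specialisation}

\begin{fact}[{\cite[Proposition 1 and the Theorem on p.~1201]{MN}}]\label{MN}
Let $X$ be a smooth projective curve of genus at least $2$ and $\cE$ a universal bundle on $X\times M_X$. The map $\gamma\mapsto c_2(\cE)/\gamma$ is an isomorphism $H_1(X)\to H^3(M_X)$, independent of the choice of $\cE$. Through Poincar\'e duality it gives an isomorphism of Hodge structures $H^1(X)(-1)\simeq H^3(M_X)$, and the induced map $J^0(X)\to J^2(M_X)$ pulls $\theta'$ back to $\theta$.
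\end{fact}

See also \cite[\S5]{Bal} for the polarisations and \cite[\S9]{AB} for the absence of torsion in $H^3(M_X)$.

Over $\Delta\setminus\{0\}$ these canonical maps form an isomorphism of variations of Hodge structure, and our task is to extend it across $0$. We are therefore free to shrink $\Delta$, and to replace $C$ by an \'etale neighbourhood of $0$.

\begin{fact}[{\cite[2.3.5, \S8.2, \S9.1]{De}}]\label{hodge}
The cohomology of a quasi-projective variety $Y$ has a functorial mixed Hodge structure, compatible with the K\"unneth decomposition. The $k$-th Chern class of an algebraic vector bundle on $Y$ defines a morphism of mixed Hodge structures $\Z(-k)\to H^{2k}(Y)$. A bijective morphism of mixed Hodge structures is an isomorphism.
\end{fact}

Let $Y\to\Delta$ be a proper map of complex spaces, smooth over $\Delta\setminus\{0\}$, with $\Delta$ small. Restriction gives an isomorphism $H^i(Y)\simeq H^i(Y_0)$, and hence a specialisation map $\spe:H^i(Y_0)\to H^i(Y_t)$ for $t\neq0$. The nearby cycle sheaf $R^j\psi\Z$ on $Y_0$ has as its stalk at a point the $j$-th cohomology group of the Milnor fibre at that point. Its formation is local on $Y$ and commutes with taking the product with a manifold.

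\begin{fact}[{see \cite[\S4.2]{Di}}]\label{nearby}
There is a spectral sequence
\[
E_2^{i,j}=H^i(Y_0,R^j\psi\Z)\Longrightarrow H^{i+j}(Y_t).
\]
If all Milnor fibres are non-empty and connected, then $R^0\psi\Z=\Z$ and the edge map $E_2^{i,0}\to H^i(Y_t)$ is $\spe$.
\end{fact}

This is a Leray spectral sequence and involves no Hodge theory.

\subsection{Moduli space of rank 2 torsion free sheaves}

A torsion free sheaf $E$ on $X_0$, of rank $2$ on each component and with $\chi(E)=\chi$, is \emph{stable} if every non-zero proper torsion free quotient $G$ satisfies
\begin{equation}\label{stab}
\chi(G)>(a_1r_1+a_2r_2)\,\chi/2,
\end{equation}
where $r_i$ is the rank of $G$ on $X_i$. By our choice of $\chi$ and $a_1$ the right side is never an integer, so semistable sheaves are stable. The stalk $E_p$ is isomorphic to $\cO_p^{\oplus(2-k)}\oplus\fm^{\oplus k}$ for some $k$. For stable $E$ we have $k\leq1$, since $k=2$ would make $E$ the direct sum of a bundle on $X_1$ and a bundle on $X_2$.

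After an \'etale base change, $\pi$ has sections $\sigma_i$ through $X_i\setminus\{p\}$, $i=1,2$. A multiple of $a_1\sigma_1+a_2\sigma_2$ is a relatively ample divisor. So the stable sheaves of rank $2$ and Euler characteristic $\chi$ on the fibres of $\pi$ have a moduli space $\cM$, projective over $C$ (\cite[Theorem 4.2]{NS}, \cite[Theorem 1.21]{Si}). Scalars act on the lines $\det R\Gamma(E)$ and $\wedge^2\sigma_1^*E$ with the coprime weights $\chi$ and $2$. Hence there is a universal sheaf $\cE$ on $\cX\times_C\cM$, flat over $\cM$ (see \cite[\S4.6]{HL}). It is locally free on $(\cX\setminus\{p\})\times_C\cM$.

Let $\cD\subset\cM$ be the reduced closed subscheme of sheaves which are not locally free. It lies over $0$.

\begin{fact}[{\cite[\S4]{NS}, \cite[\S\S3--4]{Fa}}]\label{local}
The morphism $\cM\to C$ is smooth outside $\cD$. Near a point of $\cD$, the space $\cM$ is analytically isomorphic over $\Delta$ to a neighbourhood of the origin in $\{uv=t^n\}\times\C^r$ for some $r$, and $\cD$ corresponds to $\{u=v=t=0\}$.
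\end{fact}

For $n=1$ this is the result of Nagaraj and Seshadri that $\cM$ is regular and its central fibre has normal crossings along $\cD$. For any $n$ it is the case $k\leq 1$ of Faltings' local model, which consists of pairs of $k\times k$ matrices with $PQ=QP=t^n$.

\subsection{Fixing the determinant}

The same local description holds when the determinant is fixed. The proof is in the Appendix.

\begin{proposition}\label{fixed}
There is a closed subscheme $\ML\subset\cM$, flat over $C$, whose fibres are the reduced varieties $M_t$ of the Introduction. Fact \ref{local} remains true with $\ML$ in place of $\cM$ and $D:=\cD\cap M_0$ in place of $\cD$. In particular $D$ is smooth and projective.
\end{proposition}

By flatness, $\ML$ is the closure in $\cM$ of its part over $C\setminus\{0\}$. It is therefore the family considered in \cite{Basu}. In Sections \ref{top} and \ref{degen} we restrict $\cX$ and $\ML$ to a small disc $\Delta$ without changing the notation.

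\section{The third cohomology of \texorpdfstring{$M_{0,\xi}$}{M}}\label{top}

\subsection{Injectivity of specialisation}

The next lemma uses the classical parametrisation of bundles by extensions, which is applied in \cite[\S2]{Basu} to the components of $M_0$.

\begin{lemma}\label{simply}
The variety $D$ is unirational, and hence simply connected.
\end{lemma}

\begin{proof}
For $E\in D$ let $E_i$ be the rank $2$ bundle $(E|_{X_i})/\text{torsion}$ on $X_i$. Since $E_p\simeq\cO_p\oplus\fm$, there is an exact sequence
\begin{equation}\label{kernel}
0\longrightarrow E\longrightarrow E_1\oplus E_2\xrightarrow{\ \ell_1+\ell_2\ }\C_p\longrightarrow0,
\end{equation}
where $\ell_i$ is a non-zero linear form on the fibre of $E_i$ at $p$. Thus $\chi(E_1)+\chi(E_2)=\chi+1$, while \eqref{stab} gives $\chi(E_i)>a_i\chi$. It follows that $\chi(E_i)$ is the integer between $a_i\chi$ and $a_i\chi+1$. So $\wedge^2E_i$ has a fixed degree and agrees with $\xi$ on $X_i\setminus\{p\}$. It is therefore a line bundle $\eta_i$ independent of $E$.

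The sheaves $E\in D$ form a bounded family, so for some $m$ all the bundles $E_i(mp)$ are globally generated. A globally generated rank $2$ bundle on a curve has a nowhere vanishing section. Hence each $E_i$ is an extension
\[
0\longrightarrow\cO_{X_i}(-mp)\longrightarrow E_i\longrightarrow\eta_i(mp)\longrightarrow0 .
\]
The choices of two such extensions and two non-zero forms $\ell_1,\ell_2$ are parametrised by an open subset $T$ of a vector bundle over the affine space $\prod_i\operatorname{Ext}^1(\eta_i(mp),\cO_{X_i}(-mp))$. The kernels \eqref{kernel} form a flat family over $T$. Its members are torsion free and not locally free, have Euler characteristic $\chi$, and have determinant $\xi$ on $U_0$. So the open subset of $T$ where the kernel is stable maps to $D$, and we have just seen that it maps onto $D$.

Thus $D$ is irreducible and unirational. A smooth projective unirational variety is simply connected, by Serre's theorem \cite{Se}.
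\end{proof}

\begin{proposition}\label{inj}
For $t\neq0$, the map $\spe:H^3(M_0)\to H^3(M_t)$ is injective.
\end{proposition}

\begin{proof}
By Proposition \ref{fixed}, the Milnor fibre of $\pi'$ is contractible at a point of $M_0\setminus D$. Along $D$ the family is locally the product of $\{uv=t^n\}$ with an open subset of $D$, and the Milnor fibre of $\{uv=t^n\}$ is an annulus. Hence $R^0\psi\Z=\Z$, the sheaf $R^1\psi\Z$ is a rank one local system on $D$ extended by zero, and $R^j\psi\Z=0$ for $j\geq2$. By Fact \ref{nearby}, the kernel of $\spe$ is the image of
\[
d_2:H^1(D,R^1\psi\Z)\longrightarrow H^3(M_0).
\]
The group on the left is zero because $D$ is simply connected.
\end{proof}

\subsection{The Mumford--Newstead map on the singular fibre}

For every $t\in\Delta$ we have an isomorphism of Hodge structures
\begin{equation}\label{PD}
H^1(X_t)(-1)\simeq H_1(U_t)(-2).
\end{equation}
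For $t\neq0$ this is Poincar\'e duality. For $t=0$ it is Poincar\'e duality on $X_1$ and $X_2$, because $H^1(X_0)=H^1(X_1)\oplus H^1(X_2)$ and $H_1(X_i\setminus\{p\})=H_1(X_i)$.

The universal sheaf restricts to an algebraic vector bundle $\cE_t$ on $U_t\times M_t$. So for every $t\in\Delta$, including $t=0$, we can define
\[
\mu_t:H_1(U_t)(-2)\longrightarrow H^3(M_t),\qquad\gamma\longmapsto c_2(\cE_t)/\gamma .
\]
This is contraction with a K\"unneth component of a Chern class, so it is a morphism of mixed Hodge structures by Fact \ref{hodge}. Let
\[
\phi_t:H^1(X_t)(-1)\longrightarrow H^3(M_t)
\]
be its composite with \eqref{PD}. For $t\neq0$ it is the isomorphism of Fact \ref{MN}.

\begin{lemma}\label{sheaf}
The sheaf $R^1\pi_*\Z$ on $\Delta$ is constant, and the maps $\phi_t$ are the stalks of a homomorphism $\phi:R^1\pi_*\Z\to R^3\pi'_*\Z$.
\end{lemma}

\begin{proof}
Let $B=\{|x|,|y|<\varepsilon\}$ be a small neighbourhood of $p$ in $\cX$. After shrinking $\Delta$, Ehresmann's theorem gives a diffeomorphism $\cX\setminus B\simeq\Sigma\times\Delta$ over $\Delta$. Here $\Sigma=X_0\setminus B$ is the disjoint union of $X_1$ and $X_2$, each with one open disc removed. We obtain $U_0$ from $\Sigma$ by attaching two punctured discs, and $U_t$, for $t\neq 0$, by joining the two boundary circles with an annulus. In both cases the inclusion identifies $H_1(\Sigma)$ with $H_1(U_t)$.

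Let $\gamma\in H_1(\Sigma)$. Take its Poincar\'e dual in $H^1(\Sigma,\partial\Sigma)$, pull it back to $\Sigma\times\Delta$, and extend it by zero over $B$. This gives a class $\gamma^\vee\in H^1(\cX)$ whose restriction to each $X_t$ corresponds to $\gamma$ under \eqref{PD}. Hence $\gamma\mapsto\gamma^\vee$ identifies the constant sheaf $H_1(\Sigma)$ with $R^1\pi_*\Z$.

On the other hand, $\cE$ restricts to a topological vector bundle on
\[
(\cX\setminus B)\times_\Delta\ML\simeq\Sigma\times\ML .
\]
We thus get a class $c_2(\cE)/\gamma\in H^3(\ML)$. By naturality, its restriction to $M_t$ is $\mu_t(\gamma)$ for every $t\in\Delta$. The homomorphism $\phi$ is given by $\gamma^\vee\mapsto c_2(\cE)/\gamma$.
\end{proof}

\subsection{Hodge structure of the singular fibre}

\begin{theorem}\label{central}
The map $\phi_0:H^1(X_0,\Z)(-1)\to H^3(M_{0,\xi},\Z)$ is an isomorphism of mixed Hodge structures. In particular $H^3(M_{0,\xi},\Z)$ is free of rank $2g$ and pure of weight $3$, with $h^{3,0}=h^{0,3}=0$.
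\end{theorem}

\begin{proof}
Take $t\neq0$. Lemma \ref{sheaf} gives a commutative diagram
\[
\xymatrix{
H^1(X_0)\ar[r]^{\phi_0}\ar[d]_{\spe}^{\simeq}&H^3(M_0)\ar[d]^{\spe}\\
H^1(X_t)\ar[r]^{\phi_t}_{\simeq}&H^3(M_t)}
\]
whose bottom arrow is bijective by Fact \ref{MN}. So the right arrow is surjective. It is injective by Proposition \ref{inj}. Hence $\phi_0$ is bijective, and it is an isomorphism of mixed Hodge structures by Fact \ref{hodge}.
\end{proof}

\section{The family of intermediate Jacobians}\label{degen}

We first recall the family of Jacobians. Since $h^1(X_t,\cO)=g$ for all $t$, the sheaf $R^1\pi_*\cO_{\cX}$ is a vector bundle with fibres $H^1(X_t,\cO)$. Consider the natural map of holomorphic vector bundles
\[
R^1\pi_*\Z\otimes\cO_\Delta\longrightarrow R^1\pi_*\cO_{\cX}.
\]
Its fibre at $t$ is the map $H^1(X_t,\C)\to H^1(X_t,\cO)$, which is surjective with kernel $F^1H^1(X_t,\C)$. This holds for $t=0$ as well, since the map is then the direct sum of those of $X_1$ and $X_2$. So the spaces $F^1H^1(X_t,\C)$ form a holomorphic subbundle $\mathcal{F}^1$, and the exponential sequence gives
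\begin{equation}\label{jac}
J^0(\cX)=\frac{R^1\pi_*\Z\otimes\cO_\Delta}{\mathcal{F}^1+R^1\pi_*\Z}.
\end{equation}
This is a holomorphic family of compact tori. Let $\Theta$ be its theta class, given by the intersection form on the constant lattice $H_1(\Sigma)$. It restricts to $\theta_t$ on every fibre, so it is relatively ample.

We can now prove Theorem \ref{main}, in the following more precise form.

\begin{theorem}
The sheaf $R^3\pi'_*\Z$ is constant on $\Delta$. The spaces $F^2H^3(M_t,\C)$, $t\in\Delta$, form a holomorphic subbundle $\mathcal{F}^2$ of $R^3\pi'_*\Z\otimes\cO_\Delta$. The family
\[
J^2(\ML):=\frac{R^3\pi'_*\Z\otimes\cO_\Delta}{\mathcal{F}^2+R^3\pi'_*\Z}
\]
and the map $\Phi:J^0(\cX)\to J^2(\ML)$ induced by $\phi$ satisfy (1) and (2) of Theorem \ref{main}.
\end{theorem}

\begin{proof}
By Fact \ref{MN} and Theorem \ref{central}, every stalk $\phi_t$ of $\phi$ is bijective and carries $F^1H^1(X_t,\C)$ onto $F^2H^3(M_t,\C)$. So $R^3\pi'_*\Z$ is constant, and $\phi\otimes1$ is an isomorphism of holomorphic vector bundles. It carries $\mathcal{F}^1$ onto $\mathcal{F}^2$, which is therefore a holomorphic subbundle.

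The fibre of $J^2(\ML)$ over any $t\in\Delta$ is $J^2(M_t)$ by definition. Comparing with \eqref{jac}, we see that $J^2(\ML)$ is a complex manifold and that $\Phi$ is an isomorphism over $\Delta$. Thus $\pi_2$, like $\pi_1$, is a proper, surjective, holomorphic submersion.

Put $\Theta':=(\Phi^{-1})^*\Theta$. This class is relatively ample, and $\Phi^*\Theta'$ restricts to $\theta_t$ for all $t$. For $t\neq0$ the map $\Phi_t$ is the Mumford--Newstead isomorphism, so $\Theta'$ restricts to $\theta'_t$ by Fact \ref{MN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The curve $X_0$ is stable, so it has a smoothing $\cX\to C$. Write $\xi$ as the line bundle of a divisor supported in $U_0$. After an \'etale base change there are sections of $\cX\to C$ through the points of this divisor, so $\xi$ extends to $\cX$. Now apply Theorem \ref{main} at $t=0$.
\end{proof}

\section{Appendix}

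Here we prove Proposition \ref{fixed}. Other constructions of $\ML$ are given in \cite[\S7]{NS} and \cite[\S6]{Basu}. We use the standard fact that the determinant of a bundle can be read off from its determinant of cohomology over the Jacobian (compare \cite{DN}).

\subsection{The determinant as a morphism}

Let $\cJ=\operatorname{Pic}^0_{\cX/C}$, which is an abelian scheme with fibres $J^0(X_t)$ \cite[\S\S9.2, 9.4]{BLR}, and let $\hat\cJ$ be its dual. Since $\pi$ has a section, there is a Poincar\'e bundle $\cP$ on $\cX\times_C\cJ$. For $x\in X_t$ let $\cP_x$ be its restriction to $\{x\}\times J^0(X_t)$. The autoduality of the Jacobian is the isomorphism
\[
\iota_t:J^0(X_t)\longrightarrow\hat\cJ_t,\qquad \cO\Bigl(\sum n_x\,x\Bigr)\longmapsto\bigotimes\cP_x^{\otimes n_x},
\]
where the divisor is supported in $U_t$ and has degree $0$ on each component of $X_t$. For $t=0$ it is the product of the autodualities for $X_1$ and $X_2$.

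For $E\in\cM_t$ there is a unique $d(E)\in J^0(X_t)$ which is isomorphic to $\wedge^2E\otimes\cL_t^{-1}$ over $U_t$. This is clear for $t\neq0$. For $t=0$ it holds because the restriction maps $J^0(X_i)\to\operatorname{Pic}(X_i\setminus\{p\})$ are bijective. The points of $M_t$ are the sheaves $E$ with $d(E)$ trivial.

\begin{lemma}\label{det}
There is a $C$-morphism $\delta:\cM\to\hat\cJ$ with $\delta(E)=\iota_t(d(E))$ for all $t$ and all $E\in\cM_t$.
\end{lemma}

\begin{proof}
Let $S$ be a $C$-scheme and $\mathcal{G}$ an $S$-flat coherent sheaf on $\cX\times_CS$. Let $\lambda(\mathcal{G})$ be the determinant of cohomology of $\mathcal{G}\otimes\cP$ along the curves. It is a line bundle on $S\times_C\cJ$. It commutes with base change and is multiplicative in short exact sequences \cite{KM}.

Take $E\in\cM_t$ and write $d(E)=\cO(\sum n_x\,x)$ as above. On a smooth curve, the class of a coherent sheaf in the Grothendieck group is determined by its rank and determinant. Apply this to the components of $U_t$. The localisation sequence then gives
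\[
[E]-[\cO_{X_t}\oplus\cL_t]=\sum n_x[\C_x]+e\,[\C_p]
\]
in the Grothendieck group of coherent sheaves on $X_t$, where $e\in\Z$ and the last term occurs only for $t=0$. Taking Euler characteristics shows that $e=0$. Hence
\[
\lambda(E)\otimes\lambda(\cO_{X_t}\oplus\cL_t)^{-1}\simeq\bigotimes\cP_x^{\otimes n_x}=\iota_t(d(E)).
\]
So the line bundle $\lambda(\cE)\otimes\lambda(\cO\oplus\cL)^{-1}$ on $\cM\times_C\cJ$ is algebraically trivial on the fibres over $\cM$. Its classifying morphism is the required $\delta$.
\end{proof}

\subsection{Local structure of the fixed determinant family}

\begin{proof}[Proof of Proposition \ref{fixed}]
Define $\ML$ to be the scheme-theoretic inverse image under $\delta$ of the zero section of $\hat\cJ$. By Lemma \ref{det}, its points over $t$ are those of $M_t$.

Let $E$ be a point of $\ML$ over $s\in C$. Put $S=\cD$ if $E\in\cD$, and $S=\cM_s\setminus\cD$ otherwise. By Fact \ref{local}, the germ of $\cM$ at $E$ is a product $Z\times(\C^r,0)$ in which $S$ is $\{\text{point}\}\times(\C^r,0)$. Here $Z$ is the germ of $\{uv=t^n\}$ at the origin in the first case, and the germ of $C$ at $s$ in the second.

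Tensoring with $N\in J^0(X_s)$ preserves Euler characteristics, stability and the isomorphism class of each stalk. So $N\mapsto E\otimes N$ is a morphism $J^0(X_s)\to S$. Its composite with $\delta$ is $N\mapsto\iota_s(N^{\otimes2})$, which is \'etale. Hence $\delta|_S:S\to\hat\cJ_s$ is a submersion at $E$.

Let $w_1,\dots,w_g$ be local equations of the zero section of $\hat\cJ$. We have shown that the functions $w_i\circ\delta$ have independent differentials along $S$ at $E$. By the inverse function theorem with parameters in $Z$, they can be taken as $g$ of the coordinates on the factor $\C^r$. The germ of $\ML$ at $E$ is therefore $Z\times(\C^{r-g},0)$, and it meets $S$ in $\{\text{point}\}\times(\C^{r-g},0)$. This is the asserted local form. It also shows that $\ML$ is flat over $C$ with reduced fibres.
\end{proof}

\end{document}
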